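\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,url,tikz}

\title{A Parity Proof of Anclin's Bound\\ for Planar Lattice Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Anclin's bound
\[
f(P)\ \le\ 2^{|E'|}
\]
on the number of unimodular triangulations of a lattice polygon $P$, where
$|E'|$ counts the inner edges. One crossing argument shows that a
triangulation can be recovered from the parity of the edge at each midpoint.
\end{abstract}

Let $P$ be a closed polygon, convex or not, whose vertices lie in $\Z^2$.
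By a triangulation of $P$ we always mean a \textbf{maximal} one, with vertex
set $P\cap\Z^2$. By Pick's formula its triangles are \textbf{unimodular}, that
is, of area $\half$. Write $f(P)$ for the number of these triangulations, and
$f(m,n)$ in the case $P=[0,m]\times[0,n]$. Orevkov \cite{Ore} showed that
$f(m,n)\le 4^{3mn}$, and Anclin \cite{Anc} sharpened this as follows.

\begin{thm}[Anclin]\label{thm:main}
All triangulations of a lattice polygon $P$ have the same number $|E'|$ of
inner edges, and
\[
f(P)\ \le\ 2^{|E'|}.
\]
For rectangles this reads
\[
f(m,n)\ \le\ 2^{3mn-m-n}\ <\ 2^{3mn}.
\]
\end{thm}

Anclin's proof, also sketched in \cite[Theorem~3.9]{KZ}, inserts the edges in
the lexicographic order of their midpoints. To bound the choices at each step
by two, it sorts the lattice points visible from the current midpoint and
locates earlier edges among them. We keep his Lemma~\ref{lem:mid} below, his
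count of one bit per midpoint, and his use of two half-integer points placed
symmetrically about a midpoint. But we name the bit in advance and compare two
complete triangulations. Then no partial triangulations, induction or
visibility analysis are needed.

\section*{The Parity Approach}

Put $M:=\inter(P)\cap(\half\Z^2\setminus\Z^2)$. A \textbf{lattice map} is an
affine map of the plane that permutes $\Z^2$. It also permutes $\half\Z^2$,
and it preserves congruence of lattice points modulo~$2$. A suitable lattice
map sends the vertices of a unimodular triangle, in any given order, to
$(0,0),(1,0),(0,1)$.

\begin{lemma}\label{lem:mid}
For every triangulation of $P$, taking midpoints is a bijection from the inner
edges to $M$.
\end{lemma}

\textsc{Proof}: An edge contains no lattice points except its ends, so inner
edges have their midpoints in $M$. Distinct edges have distinct midpoints.
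Finally, each point of $M$ lies in some triangle, and the only points of
$\half\Z^2$ in a unimodular triangle are its vertices and the midpoints of its
sides, as one sees in $\conv\{(0,0),(1,0),(0,1)\}$.
\eop

\textsc{Notation}: For a triangulation $T$ and $r\in M$, let $e_T(r)$ be the
edge of $T$ with midpoint~$r$.

\begin{defn}
The \textbf{parity} of an edge $[a,b]$ is the set
$\{a\bmod 2,\ b\bmod 2\}\subset(\Z/2\Z)^2$.
\end{defn}

At a given midpoint $r\in M$ only two parities are possible: the sum $a+b=2r$
is nonzero modulo~$2$, and the four elements of $(\Z/2\Z)^2$ split into two
pairs with this sum.
\medskip

\textsc{Proof of Theorem~\ref{thm:main}:}
By Lemma~\ref{lem:mid} we have $|E'|=|M|$, which for the rectangle is
$(2m-1)(2n-1)-(m-1)(n-1)=3mn-m-n$. So it is enough to show that two
triangulations $T,T'$ with the same parity at every point of $M$ are equal,
that is, that
\[
D\ :=\ \{r\in M \mid e_T(r)\ne e_{T'}(r)\}
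\]
is empty. We show that \emph{every point of $D$ is the midpoint of two other
points of $D$}. A nonempty finite set cannot have this property, which fails
at any vertex of its convex hull.

Let $r\in D$, $e:=e_T(r)$ and $e':=e_{T'}(r)$. After a lattice map,
$e=[(0,0),(1,0)]$ and $r=(\half,0)$. Since $e'\ne e$, the edge $e'$ is not
horizontal. Since it has the parity of $e$, its ends have even heights. Hence
$e'$ meets the line $y=1$ in a point $(t,1)$ that is not one of its ends, and
so $t\notin\Z$. After a shear $(x,y)\mapsto(x-ky,y)$ with $k\in\Z$, which
fixes $e$, we have $0<t<1$. Put $s:=(\half,\half)$; see Figure~\ref{fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=2.4cm,y=1.35cm]
  \fill[gray!15] (0,0) rectangle (1,1);
  \draw[gray!60] (-1.3,0)--(2.3,0) node[right,black]{$y=0$};
  \draw[gray!60] (-1.3,1)--(2.3,1) node[right,black]{$y=1$};
  \foreach \a in {-1,0,1,2}{\foreach \b in {-2,-1,0,1,2}{
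    \fill (\a,\b) circle (1.6pt);}}
  \draw[very thick] (0,0)--(1,0);
  \draw[very thick] (0,-2)--(1,2);
  \draw[thick,dashed] (-1,0)--(2,1);
  \draw[thick,dotted] (0.5,-0.5)--(0.5,0.5);
  \foreach \b in {-0.5,0,0.5}{\filldraw[fill=white] (0.5,\b) circle (2.2pt);}
  \node[below] at (0.15,0) {$e$};
  \node[right] at (0.9,1.55) {$e'$};
  \node[below] at (1.45,0.8) {$g$};
  \node[below right] at (0.5,0) {$r$};
  \node[above left] at (0.5,0.5) {$s$};
  \node[right] at (0.52,-0.58) {$2r-s$};
  \node[below] at (-1,0) {$(p,0)$};
  \node[above] at (2,1) {$(q,1)$};
  \node[above left] at (0.76,1) {$(t,1)$};
\end{tikzpicture}
\caption{\label{fig}The edge $e'$ runs through the square from bottom to top.
An edge $g$ that meets $[r,s]$ and avoids the interior of $e$ must run through
it from left to right.}
\end{center}
\end{figure}

\emph{No common edge $g$ of $T$ and $T'$ meets the segment $[r,s]$.}
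Indeed, $g$ differs from $e$ and from $e'$, so it avoids the relative interiors
of both; in particular $r\notin g$. Suppose that $g$ contains $(\half,h)$ with
$0<h\le\half$. Its ends have integer heights, so it also contains points
$(p,0)$ and $(q,1)$, where
\[
q-\half\ =\ \frac{1-h}{h}\,\bigl(\half-p\bigr)
\qquad\text{and}\qquad \frac{1-h}{h}\ \ge\ 1 .
\]
As $g$ avoids the relative interior of $e$, either $p\le0$ and thus $q\ge1$, or
$p\ge1$ and thus $q\le0$. But $e'$ passes through $(\half,0)$ and $(t,1)$ with
$0<t<1$. So $g$ and $e'$ exchange their left-to-right order between the heights
$0$ and $1$. They cross, a contradiction.

The boundary of $P$ consists of common edges, so $[r,s]$ stays in $\inter(P)$,
and $s\in M$. The edge $e_T(s)$ meets $[r,s]$, so it is not common, and
$s\in D$. The half-turn about $r$ is a lattice map that takes each of $e,e'$ to
itself, so the same argument gives $2r-s\in D$. Thus $r$ is the midpoint of two
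other points of $D$.
\eop

The proof applies unchanged to polygons with holes. If $k$ inner edges are
prescribed, then so are $k$ of the parities, and there are at most
$2^{|E'|-k}$ completions. This covers the extensions noted in \cite{Anc}.

In treating $r$ we compared parities only at $r$. So any two distinct
triangulations have different parities at every vertex of $\conv(D)$. In
particular, their parities differ at exactly one midpoint if and only if
$|D|=1$, which makes the flip graph of $P$ an induced subgraph of the
$|E'|$-dimensional cube. For square grids, an induced embedding in a cube was
announced by Welzl \cite{Wel}, as reported by Eppstein \cite{Epp}, who
constructed an isometric embedding in a larger cube. We have not seen the
related manuscript of Matou\v{s}ek, Valtr and Welzl \cite{MVW}, and one of its
encodings may well be equivalent to the parity code. The injectivity of this
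code can also be extracted from \cite{Anc}, where two competing edges are the
diagonals of a lattice parallelogram of area~$1$. Our contribution is the
direct proof.

For the limit capacity $c:=\lim_{n\to\infty}n^{-2}\log_2 f(n,n)$ of \cite{KZ},
Theorem~\ref{thm:main} gives $c\le3$. The stronger estimate
$c\le4\log_2\frac{1+\sqrt5}{2}<2.777$, which we do not reprove, is due to
\cite{MVW}; see the account in \cite{Ore2}. From below, Orevkov's enumeration
of narrow rectangles \cite{Ore2} gives $c>2.104$.

\end{document}
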